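# Solutions of the 3-wave resonant interaction equation with arbitrary incoming waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct all finite-energy solutions of the 3-wave resonant interaction equation in 1+1 dimensions whose three incoming waves have prescribed square-integrable profiles. No smoothness, further decay or spectral condition is assumed. Such solutions always exist. They are labelled by a norming function, which contains one free complex parameter for each soliton of the incoming pump. The solution is unique exactly when the Zakharov–Shabat coefficient of the pump is an outer function. We also compute the outgoing waves. The incoming and outgoing waves together determine the solution exactly when their six Zakharov–Shabat coefficients have no common inner factor.

## 1. Introduction

Three resonant waves on a line, with velocities $c_1<c_2<c_3$, obey the system

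$$
(\partial_t+c_n\partial_x)\chi_n=g_n\chi_{n+1}^*\chi_{n+2}^*,\qquad g_n=c_{n+1}-c_{n+2},\qquad n=1,2,3 \pmod 3. \tag{1}
$$

This is the normalization of Degasperis and Lombardo [1]. Since $g_1,g_3<0<g_2$, it is the soliton-exchange case, and $\chi_2$ is called the *pump*.

It is convenient to use the variables

$$
y_n=c_nx+c_{n+1}c_{n+2}t,\qquad \eta_n=y_{n+1}-y_{n+2}=g_n(x-c_nt). \tag{2}
$$

They identify the $(x,t)$ plane with $\mathbb R^3$ modulo $(1,1,1)$. Let $e_n$ be the coordinate vectors and $\partial_n=\partial/\partial y_n$. Then $\partial_t+c_n\partial_x=-g_{n+1}g_{n+2}\partial_n$, so $e_1$ and $e_3$ point to the future and $e_2$ to the past.

Let $\beta$ be the Hermitian matrix with zero diagonal and $\beta_{n+1,n+2}=q_n:=\chi_n/g_n$. Equation (1) becomes

$$
\partial_m\beta_{jl}=-\beta_{jm}\beta_{ml},\qquad \{j,l,m\}=\{1,2,3\}. \tag{3}
$$

This is the compatibility condition of

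$$
\partial_jz=\big(ikE_j+[E_j,\beta]\big)z,\qquad E_j=e_je_j^T, \tag{4}
$$

which is the Lax pair of Zakharov and Manakov [2], up to a scalar factor in $z$. The *in-state* $\chi^{(-)}$ and the *out-state* $\chi^{(+)}$ of a solution are defined by

$$
\lim_{t\to\pm\infty}\big\|\chi_n(\cdot+c_nt,t)-\chi_n^{(\pm)}\big\|_{L^2}=0 . \tag{5}
$$

The problem singled out in [1] is to find $\chi^{(+)}$ from $\chi^{(-)}$. That paper treats a family of solutions, obtained by one Darboux–Dressing Transformation (DDT), in which one incoming wave is arbitrary and the others are single solitons or zero.

The classical theory [2,3,4] factorizes the scattering matrix of separated packets. It yields the exchange of solitons and radiation, and it shows that a pump soliton can decay at an arbitrary time. Inverse scattering was made rigorous for generic integrable data in [5], and with spectral singularities, for smooth decaying data, in [6]. Later work covers multiple and coinciding eigenvalues [7,8], packets with disjoint compact supports [9], long-time asymptotics for generic data in a weighted Sobolev space [10], and the space-time geometry of multi-soliton solutions [11]. To our knowledge, none of these works decides which triples of profiles occur as in-states, or how many solutions share an in-state.

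Here we answer both questions for three arbitrary $L^2$ profiles. Infinitely many eigenvalues, real zeros of any order and singular inner factors are all allowed. Our main result, Theorem 1, shows that every triple occurs and lists each of the corresponding solutions exactly once. Theorem 2 gives their out-states and determines which of them have the same out-state.

Section 2 sets up a spectral transformation along the characteristics. Section 3 uses it to construct and classify the solutions, and Section 4 contains some remarks.

## 2. The spectral transformation along characteristics

We write $H^2$, $H^\infty$ and $\mathcal N^+$ for the Hardy spaces and the Smirnov class of the upper half $k$-plane [12]. Recall that $\mathcal N^+\cap L^p=H^p$. Functions are *coprime* if they have no common nonconstant inner divisor. A vector with entries in $H^\infty$ is *primitive* if its entries are coprime, and it is a *unit vector* if it has length one for almost every real $k$. Dot and cross products are bilinear. We use two standard facts.

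- **(H1)** If $z$ is primitive and $hz$ has entries in $\mathcal N^+$, then $h\in\mathcal N^+$. Hence two parallel primitive unit vectors differ by a constant factor.
- **(H2)** A square matrix over $\mathcal N^+$ that is unitary on $\mathbb R$ and has constant determinant is constant. Indeed, both the matrix and its adjoint are in $H^\infty$.

By a *solution* we mean a distributional solution of (3) for which the $q_n$ and the products $q_nq_{n+1}$ are locally square integrable. It has *finite energy* if $\chi(\cdot,0)\in L^2$. The function $q_n$ is absolutely continuous on almost every line parallel to $e_n$, and it has a trace on every line transversal to $e_n$. Under mollification, $q_n$, $\partial_nq_n$ and these traces converge in $L^2_{\rm loc}$. This justifies the next two consequences of (3).

First, there are functions $\mu_j$ on the plane with

$$
d\mu_j=\sum_{l\ne j}|\beta_{jl}|^2\,d(y_j-y_l),\qquad \mu_j(0)=0,\qquad \mu_1+\mu_2+\mu_3=0 . \tag{6}
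$$

Each $\mu_j$ is nondecreasing in both differences $y_j-y_l$. It therefore tends to its supremum along any half-line on which both differences increase, and to its infimum in the opposite direction. Write $\operatorname{osc}=\sup-\inf$ and take the norm of $q_n$ in the variable $\eta_n$. Then, for every $t$,

$$
\operatorname{osc}\mu_1=\|q_2(t)\|^2+\|q_3(t)\|^2,\qquad \operatorname{osc}\mu_3=\|q_1(t)\|^2+\|q_2(t)\|^2 . \tag{7}
$$

Second, the transfer matrix $T(y',y;k)$ of (4), computed along segments parallel to the axes, does not depend on the path. For real $k$ the holonomy of the mollified system differs from $I$ by at most the integral of its curvature, which tends to zero. The claim extends to all $k$ by analyticity. We have $\det T(y',y)=\exp\big(ik\sum_j(y_j'-y_j)\big)$, and $T(y',y)$ is inner when $y'\ge y$ componentwise.

**Proposition 1.** *Let $v_j(s)=(\beta_{lj}(se_j))_{l\neq j}$ for $s>0$. The map $\chi\mapsto(v_1,v_2,v_3)$ is a bijection from the finite-energy solutions onto $L^2(\mathbb R_+;\mathbb C^2)^3$.*

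*Proof.* Consider (1) with its right side multiplied by the indicator function of a measurable set. On the strip $|t|\le\tau$ use the norm

$$
\sum_n\Big(\|\chi_n(\cdot,0)\|_{L^2}+\tau^{1/2}\|(\partial_t+c_n\partial_x)\chi_n\|_{L^2({\rm strip})}\Big).
$$

It controls the $L^2$ norm of a function $F_n$ with $|\chi_n(x,t)|\le F_n(x-c_nt)$. Since the velocities are distinct, it also controls $\|\chi_n\chi_{n+1}\|_{L^2({\rm strip})}$; this estimate goes back to Tartar [13].

The contraction principle gives a solution in $C([-\tau,\tau];L^2)$, with $\tau$ depending only on the $L^2$ norm of the data. The same estimate in triangles of determinacy gives uniqueness. The solution is global because $\|\chi_n\|^2/|g_n|+\|\chi_2\|^2/g_2$ is conserved for $n=1,3$.

Now take the set to be the cone $c_1t<x<c_3t$, which is the quadrant spanned by $e_1$ and $e_3$. Outside it the waves are free, so Cauchy data are equivalent to the traces of the waves entering the cone. Thus any $v_1,v_3\in L^2$ determine exactly one solution in this quadrant.

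Equation (3) is invariant under permutations of the indices, so the same holds in the other two quadrants. The three pieces form a solution in the plane, since each $q_n$ has matching traces on the two rays transversal to $e_n$.

Finally, $\sup\mu_j=\|v_j\|^2$. By (6) and (7), the energy is finite if and only if all three suprema are finite. ∎

On the ray $se_j$, removing a factor $e^{iks}$ from (4) gives a system for $z=(z_0,z_\perp)\in\mathbb C\oplus\mathbb C^d$:

$$
z_0'=v^\dagger z_\perp,\qquad z_\perp'=-ikz_\perp-vz_0 . \tag{8}
$$

We need both $d=1$ and $d=2$. Let $M(s,r)$ be its transfer matrix from $r$ to $s$. For $s\le r$, both $M(s,r)$ and $e^{ik(r-s)}M(r,s)$ are inner.

Put $e=(1,0)$, and call a unit vector $z\in e+H^2$ *admissible*. Any unit vector in $H^\infty$ satisfies $|z-e|^2=2(1-\operatorname{Re}z_0)$ on $\mathbb R$. Poisson's formula then gives

$$
\mathcal E(z):=\frac1{2\pi}\|z-e\|_{L^2}^2=\lim_{p\to\infty}p\,\big(1-\operatorname{Re}z_0(ip)\big). \tag{9}
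$$

Functions in $H^2$ are $o(p^{-1/2})$ at $k=ip$. Hence two admissible vectors satisfy

$$
|z\cdot\tilde z|(ip)=1-\frac{\mathcal E(z)+\mathcal E(\tilde z)}{p}+o(1/p). \tag{10}
$$

The next statement is a continuous version of the half-line theorems for the $SU(2)$ and $SU(2n)$ nonlinear Fourier series [14,15]. Its proof uses layer stripping, as in those papers and in [16].

**Proposition 2.** *For $v\in L^2(\mathbb R_+;\mathbb C^d)$, the Jost vector $\psi[v]=\lim_{S\to\infty}M(0,S)e$ exists in $e+H^2$, and $\mathcal E(\psi[v])=\|v\|^2$. The map $v\mapsto\psi[v]$ is a continuous bijection onto the primitive admissible vectors. Moreover, $v$ is the only potential in $L^2_{\rm loc}$ for which $M(s,0)\psi[v]$ is admissible for all $s\geq 0$.*

*Proof.* Let $z(s)$ solve (8), with $z(S)$ admissible. At $k=ip$ we have $|z(s)|\le1$ for $s\le S$, and

$$
z_\perp(s)=e^{-p(S-s)}z_\perp(S)+\int_s^Se^{-p(r-s)}v(r)z_0(r)\,dr . \tag{11}
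$$

The first term is $o(1/p)$ in $L^2(0,S)$ and the second is $O(1/p)$. By (8), $z_0\to1$ uniformly in $s$ as $p\to\infty$. Therefore $pz_\perp\to v$, both in $L^2(0,S)$ and at the Lebesgue points of $v$. Integrating the first equation of (8) and using (9), we find that $z(0)$ is admissible and

$$
\mathcal E(z(0))=\mathcal E(z(S))+\int_0^S|v|^2 . \tag{12}
$$

By unitarity, $\|M(0,S')e-M(0,S)e\|^2=2\pi\int_S^{S'}|v|^2$. So $\psi[v]$ exists and $\mathcal E(\psi[v])=\|v\|^2$.

If $v_m\to v$ in $L^2$, then for fixed $S$ the functions $M(0,S)e-e$ converge pointwise on $\mathbb R$, and their $L^2$ norms converge. They therefore converge in $L^2$. The tails $\int_S^\infty|v_m|^2$ are uniformly small, which proves continuity.

The vectors $z(s)=M(s,0)\psi[v]=\psi[v(s+\cdot)]$ are admissible and tend to $e$. Suppose that an inner function $\vartheta$ divides $\psi[v]$. It has no exponential factor, because $\psi[v](ip)\to e$. It divides $e^{iks}z(s)$, hence $z(s)$. Thus $|z(s)|\le|\vartheta|$ in the half-plane, and letting $s\to\infty$ shows that $\vartheta$ is constant. So $\psi[v]$ is primitive.

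Conversely, let $z(0)$ be admissible, and write $z(s)-e=\int_0^\infty K(s,\sigma)e^{ik\sigma}d\sigma$. Take the Fourier transform of the integrated form of (8). It shows that $z(s)$ stays admissible exactly when, for $\sigma>0$,

$$
\begin{aligned}
K_0(s,\sigma)&=K_0(0,\sigma)+\int_0^sv^\dagger(r)K_\perp(r,\sigma)\,dr,\\
K_\perp(s,\sigma)&=K_\perp(0,\sigma+s)-\int_0^sv(r)K_0(r,\sigma+s-r)\,dr,\\
v(s)&=K_\perp(0,s)-\int_0^sv(r)K_0(r,s-r)\,dr .
\end{aligned}\tag{13}
$$

For given $v$, the first two equations describe a contraction semigroup on $L^2(\mathbb R_+)$ perturbed by a skew-Hermitian matrix of norm $|v(s)|$. With $\nu=\|K(0)\|$, their solution satisfies

$$
\|K^v(s)\|\le\nu,\qquad \|K^v(s)-K^{\tilde v}(s)\|\le\nu\|v-\tilde v\|_{L^1(0,s)} .
$$

If $\nu\sqrt h\le1/4$, the right side of the third equation is therefore a contraction of the ball of radius $2\nu$ in $L^2(0,h)$. Every fixed point lies in that ball. Since $\|K(s)\|$ does not increase, the step can be repeated with the same $h$. We obtain a unique $v\in L^2_{\rm loc}$, and $v\in L^2$ by (12). In particular, $v\mapsto\psi[v]$ is injective.

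For $\operatorname{Im}k>0$, the wedge product of two solutions of (8) either vanishes or grows at least like $e^{s\operatorname{Im}k}$. Both $z(s)$ and $M(s,0)\psi[v]$ are bounded, so they are parallel. If $z(0)$ is primitive, (H1) gives $z(0)=\psi[v]$. ∎

For a finite-energy solution, let $\psi_j(y)\in e_j+H^2$ be the Jost vector of the ray $y+se_j$. We call $\Psi(y)=(\psi_1,\psi_2,\psi_3)(y)$ its *Jost matrix*, and write $\Psi=\Psi(0)$. By Propositions 1 and 2, **finite-energy solutions correspond bijectively to matrices $\Psi\in I+H^2$ with primitive unit columns.**

With $e^{iky}=\operatorname{diag}(e^{iky_j})$, we have

$$
\Psi(y)=T(y,0)\,\Psi\,e^{-iky}. \tag{14}
$$

For the column $\psi_j$ and a displacement along $e_j$, this follows from the definition. For a displacement along $e_m$ with $m\ne j$, translate the segment by $Se_j$. The integral of $|\beta_{jm}|^2$ over the translated segment is a difference of two values of $\mu_j$, and both tend to $\sup\mu_j$. So for real $k$ its transfer matrix moves $e_j$ by $o(1)$, and path independence gives (14).

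We next read the asymptotic states off $\Psi$. For a profile $f\in L^2(\mathbb R)$, let $u$ be the Jost vector of $v(s)=f^*(s)$. Let $w$ be the Jost vector of $v(s)=f(-s)$, with its two components interchanged. Put

$$
P[f]=(u,w),\qquad a=\det P[f],\qquad b=u^\dagger w\quad(k\in\mathbb R). \tag{15}
$$

These are the usual Zakharov–Shabat data of $f$. They satisfy $|a|^2+|b|^2=1$, and the zeros of $a$ in the half-plane are the soliton eigenvalues. By Proposition 2, $f\mapsto P[f]$ is a bijection onto the $2\times2$ matrices in $I+H^2$ with primitive unit columns. By (10),

$$
|a(ip)|=1-\|f\|^2/p+o(1/p). \tag{16}
$$

We say that a pair $(z,z')$ of 3-vectors *carries* $P[f]$ if $(z,z')=\Theta P[f]$, where $\Theta$ is a $3\times2$ matrix in $H^\infty$, isometric on $\mathbb R$, whose two columns have a primitive cross product.

Along almost every line parallel to $e_n$, the variation of $q_n$ is at most $\int|q_{n+1}q_{n+2}|\le\frac12\operatorname{osc}\mu_n$. Hence the limits

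$$
f_n^{\downarrow}(\eta_n)=\lim_{s\to\infty}q_n(y-se_n),\qquad f_n^{\uparrow}(\eta_n)=\lim_{s\to\infty}q_n(y+se_n)
$$

exist almost everywhere and in $L^2_{\rm loc}$. They belong to $L^2$ by (7) and Fatou's lemma. The incoming profiles are $(f_1^\downarrow,f_2^\uparrow,f_3^\downarrow)$ and the outgoing ones are $(f_1^\uparrow,f_2^\downarrow,f_3^\uparrow)$. We denote their coefficients $a$ by $a_n$ and $a_n^+$ respectively.

The reflection $\beta(y)\mapsto-\beta(-y)^T$ preserves (3), and replaces $T(y',y)$ by the inverse transpose of $T(-y',-y)$. It interchanges the two limits and sends a profile $f(\eta)$ to $-f^*(-\eta)$. Changing the sign of $v$ in (8) changes the sign of $z_\perp$, so the reflected profile has the matrix

$$
\operatorname{cof}P[f]=\begin{pmatrix}w^{(2)}&-u^{(2)}\\-w^{(1)}&u^{(1)}\end{pmatrix},
$$

where superscripts denote components. Let $(\varphi_1,\varphi_2,\varphi_3)$ be the Jost matrix of the reflected solution.

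**Proposition 3.**

*(i) A pair carries at most one matrix $P[f]$.*

*(ii) The pair $(\psi_{n+1},\psi_{n+2})$ carries $P[f_n^\downarrow]$, and $(\varphi_{n+1},\varphi_{n+2})$ carries $\operatorname{cof}P[f_n^\uparrow]$. Moreover,*

$$
\psi_{n+1}\times\psi_{n+2}=\det P[f_n^\downarrow]\,\varphi_n,\qquad \varphi_{n+1}\times\varphi_{n+2}=\det P[f_n^\uparrow]\,\psi_n . \tag{17}
$$

*(iii) The limits (5) hold with these profiles, and*

$$
\det\Psi=a_1a_2a_3,\qquad \varphi_1\cdot\psi_1=a_2a_3=a_2^+a_3^+,\qquad \varphi_3\cdot\psi_3=a_1a_2=a_1^+a_2^+ . \tag{18}
$$

*Proof.* (i) Suppose $\Theta P=\Theta'P'$. Taking cross products and using (H1) gives $\det P=\det P'$. Then $\Theta'=\Theta\,PP'^{-1}$, where $PP'^{-1}$ is unitary with determinant one. By Cramer's rule, its product with any $2\times2$ minor of $\Theta$ is in $H^\infty$. By (H1) and (H2) it is constant, and its value at $i\infty$ is $I$.

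(ii) Let $\{j,l,n\}=\{1,2,3\}$. Consider the potential $(\beta_{lj},\beta_{nj})$ on the ray $-se_n+re_j$, $r>0$, as $s\to\infty$.

On a bounded interval of $r$, its first component converges in $L^2$ to the corresponding half of $f_n^\downarrow$ or of its conjugate. Its second component tends to zero there, because its squared norm is a difference of two values of $\mu_n$, both tending to $\inf\mu_n$. The squared norm of the tail beyond $r$ is

$$
\sup\mu_j-\mu_j(-se_n+re_j)\le\sup\mu_j-\mu_j(re_j),
$$

which is small uniformly in $s$. By the continuity in Proposition 2,

$$
(\psi_{n+1},\psi_{n+2})(-se_n)-(e_{n+1},e_{n+2})P[f_n^\downarrow]\to0\quad\text{in }H^2 .
$$

Apply the inner matrix $T(0,-se_n)$ and use (14). By Montel's theorem, its columns $n+1$ and $n+2$ converge along a sequence to some $\Theta\in H^\infty$. Then $(\psi_{n+1},\psi_{n+2})=\Theta P[f_n^\downarrow]$.

Since $T$ is unitary on $\mathbb R$, this pair has the same Gram matrix as $P[f_n^\downarrow]$, so $\Theta$ is isometric. The cross product of the two columns of $T$ is $e^{iks}T(-se_n,0)^Te_n$, which tends to the primitive vector $\varphi_n$. Reflection gives the remaining claims.

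(iii) Insert (17) into the identity $(\psi_1\times\psi_2)\times(\psi_2\times\psi_3)=(\det\Psi)\psi_2$. This gives $\det\Psi=a_1a_2a_3$, and hence the first equality for each dot product. Reflection gives the second.

Since $\mathcal E(\psi_j)+\mathcal E(\varphi_j)=\operatorname{osc}\mu_j$, formulas (10) and (16) show that the limiting profiles also satisfy (7). The profiles converge weakly, their norms are lower semicontinuous, and the sums in (7) are preserved. Hence the norms converge, and the convergence is strong. ∎

## 3. Solutions

Fix an arbitrary $\chi^{(-)}\in L^2(\mathbb R;\mathbb C^3)$, and set $f_n(\eta)=\chi_n^{(-)}(\eta/g_n)/g_n$. Let $P_n=(u_n,w_n)$, $a_n$ and $b_n$ be the data (15) of $f_n$, and put $\Delta=a_1a_2a_3$.

We need norming constants that make sense for an arbitrary inner factor. They live in the ring

$$
\mathcal R=\{g/h:\ g,h\in H^\infty,\ h\neq0,\ h\text{ coprime to }\Delta\}.
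$$

It contains $\mathcal N^+$. Outer functions are invertible in it, and so are the exponentials $e^{iks}$, by (16). From now on, congruences are taken in $\mathcal R$. Below, $a$ denotes any divisor of $\Delta$ in $H^\infty$.

**(R1)** *If $r\in\mathcal R$ and $\Delta^mr\in\mathcal N^+$, then $r\in\mathcal N^+$.*

Indeed, the inner denominator of $r$ both divides $\Delta^m$ and is coprime to $\Delta$.

**(R2)** *If finitely many elements of $\mathcal R$ have no nonconstant inner divisor in common with $\Delta$, then some linear combination of them with constant coefficients is invertible in $\mathcal R$.*

This is a known lemma of $H^\infty$ arithmetic [17]. For two functions $g,h$, the inner functions $\gcd(g+ch,\Delta)$, $c\in\mathbb C$, are pairwise coprime divisors of $\Delta$. At a point where $\Delta\ne0$, the logarithms of their moduli have a finite sum, so only countably many of them are nonconstant. For more functions, apply this with $\Delta$ replaced by its gcd with the remaining ones, and iterate.

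**(R3)** *Let $z$ be primitive and let $z'$ have entries in $\mathcal R$. If $z\wedge z'\equiv0\pmod a$, then $z'\equiv\gamma z\pmod a$ for some $\gamma\in\mathcal R$, unique modulo $a$.*

By (R2), choose a constant vector $\ell$ with $\ell\cdot z$ invertible, and take $\gamma=(\ell\cdot z')/(\ell\cdot z)$.

**(R4)** *Let $P[f]=(u,w)$ have determinant $a$, with $w\equiv\gamma u\pmod a$. A pair $(z,z')$ in $H^\infty$ carries $P[f]$ if and only if it has the same Gram matrix, $z'\equiv\gamma z\pmod a$, and $z\times z'/a$ is primitive. The same holds with the roles of the two columns interchanged.*

Necessity is clear. For sufficiency, write

$$
(z,z')P[f]^{-1}=\Big(z,\frac{z'-\gamma z}{a}\Big)\Big(u,\frac{w-\gamma u}{a}\Big)^{-1}.
$$

The last matrix has determinant one, so the product has entries in $\mathcal R$. They are in $\mathcal N^+$ by (R1). The product is isometric on $\mathbb R$, so it is in $H^\infty$.

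By (R3) we may fix *norming functions* $\gamma_n\in\mathcal R$ with

$$
w_1\equiv\gamma_1u_1\pmod{a_1},\qquad w_2\equiv\gamma_2u_2\pmod{a_2},\qquad u_3\equiv\gamma_3w_3\pmod{a_3}. \tag{19}
$$

Since both columns are primitive, $\gamma_n$ is invertible modulo $a_n$. At a simple eigenvalue, its value is the usual proportionality constant between the two Jost solutions.

For $\kappa\in\mathcal R$, define

$$
Y=\begin{pmatrix}a_2a_3&0&0\\ b_3^*&1&b_1\\ a_3b_2&0&a_1\end{pmatrix},\qquad
Z_\kappa=\begin{pmatrix}a_2a_3&0&0\\ \gamma_3+\kappa a_3&1&\gamma_1\\ a_3\gamma_2&0&a_1\end{pmatrix}. \tag{20}
$$

Both matrices have determinant $\Delta$. The matrix $Y$ is defined on $\mathbb R$ and has unit columns.

**Theorem 1.** *For every $\kappa\in\mathcal R$ there is exactly one matrix $\Psi=\Psi_\kappa\in I+H^2$ such that*

$$
\Psi^\dagger\Psi=Y^\dagger Y\ \text{ on }\mathbb R,\qquad \det\Psi=\Delta,\qquad \Psi Z_\kappa^{-1}\ \text{has entries in }\mathcal R. \tag{21}
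$$

*It is the Jost matrix of a finite-energy solution $\chi_\kappa$ of (1) with in-state $\chi^{(-)}$. Every finite-energy solution with this in-state is some $\chi_\kappa$. Finally, $\chi_\kappa=\chi_{\kappa'}$ if and only if $\kappa\equiv\kappa'\pmod{a_2}$.*

*Proof.* **Step 1: uniqueness in (21).** If $\Psi$ and $\Psi'$ both satisfy (21), then $\Psi'\Psi^{-1}$ is unitary, has determinant one and has entries in $\mathcal R$. By (R1) and (H2) it is constant, hence equal to $I$.

**Step 2: existence in (21).** Write $Z=Z_\kappa$, and consider the space of row vectors

$$
\mathcal M=\{\zeta\in L^2:\ \zeta Y\in H^2,\ \zeta YZ^{-1}\in\mathcal R^3\}.
$$

Choose $h\in H^\infty$, coprime to $\Delta$, such that $hZ$ and $h\operatorname{adj}Z$ are in $H^\infty$. The second condition says that the inner factor of $\Delta$ divides $\zeta Y\,h\operatorname{adj}Z$. Hence $\mathcal M$ is closed.

The space $\mathcal M$ is invariant under $e^{iks}$ for $s>0$, and $\bigcap_se^{iks}\mathcal M=\{0\}$. It contains $H^2\operatorname{adj}Y$, so its values span $\mathbb C^3$ almost everywhere. By the Beurling–Lax theorem in Helson's form [18], a subspace with these properties equals $H^2J$, with $J(k)$ unitary almost everywhere.

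Put $\Psi=JY$. Then $\Psi\in H^\infty$, $\Psi^\dagger\Psi=Y^\dagger Y$, and $\Psi Z^{-1}$ has entries in $\mathcal R$.

Let $\Delta_{\rm out}$ be the outer factor of $\Delta$. The rows of $h\Delta_{\rm out}ZY^{-1}/(k+i)$ belong to $\mathcal M$, so $Z\Psi^{-1}$ also has entries in $\mathcal R$. Thus $\det J=\det\Psi/\Delta$ is invertible in $\mathcal R$.

We have $\Delta\det J\in H^\infty$. The inclusion $H^2\operatorname{adj}Y\subset H^2J$ gives $\Delta^2/\det J\in\mathcal N^+$. By (R1), both $\det J$ and its inverse are in $\mathcal N^+$, so $\det J$ is constant.

It remains to normalize $\Psi$, which we do by an argument of Julia–Carathéodory type. Each column $z$ of $\Psi$ is a unit vector. Hadamard's inequality and (16) give $1\ge|z(ip)|\ge|\Delta(ip)|\ge1-C/p$. Poisson's formula then gives

$$
\int_{\mathbb R}|z(k)-z(ip)|^2\frac{p^2\,dk}{k^2+p^2}=\pi p\,\big(1-|z(ip)|^2\big)\le2\pi C . \tag{22}
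$$

Let $\Psi(ip)\to U$ along a sequence $p\to\infty$. The matrix $U$ has unit columns and $|\det U|=1$, so it is unitary. By Fatou's lemma, $\Psi-U\in H^2$. Hence $U^{-1}\Psi$ solves (21).

**Step 3: every solution with in-state $\chi^{(-)}$ satisfies (21).** By Proposition 3, $\det\Psi=\Delta$, and

$$
\psi_1^\dagger\psi_2=b_3,\qquad \psi_2^\dagger\psi_3=b_1,\qquad \varphi_3^\dagger\varphi_1=-b_2^* .
$$

Lagrange's identity, applied to $a_3\varphi_3=\psi_1\times\psi_2$ and $a_1\varphi_1=\psi_2\times\psi_3$, reads

$$
a_3^*a_1\,\varphi_3^\dagger\varphi_1=b_1b_3-\psi_1^\dagger\psi_3 . \tag{23}
$$

Thus $\psi_1^\dagger\psi_3=b_1b_3+a_1a_3^*b_2^*$, and so $\Psi^\dagger\Psi=Y^\dagger Y$.

The three pairs also inherit the congruences (19). This means that the vectors

$$
\xi_1=\frac{\psi_1-\gamma_3\psi_2}{a_3},\qquad \xi_3=\frac{\psi_3-\gamma_1\psi_2}{a_1} \tag{24}
$$

are in $\mathcal R^3$, and that

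$$
(\xi_1-\gamma_2\xi_3)\times\psi_2=\varphi_3+\gamma_2\varphi_1\equiv0\pmod{a_2}.
$$

By (R3), $\xi_1=a_2\xi+\kappa\psi_2+\gamma_2\xi_3$ for some $\kappa\in\mathcal R$ and $\xi\in\mathcal R^3$. This says that $\Psi=(\xi,\psi_2,\xi_3)Z_\kappa$.

**Step 4: the matrix $\Psi_\kappa$ has the required in-state.** The columns of $\Psi_\kappa Z_\kappa^{-1}\in SL_3(\mathcal R)$ form a basis of $\mathcal R^3$. Define $\varphi_1=\psi_2\times\psi_3/a_1$ and $\varphi_3=\psi_1\times\psi_2/a_3$. In this basis for the $\psi_j$, and in the dual basis for the $\varphi_j$, the coordinates are

$$
\begin{gathered}
\psi_1=(a_2a_3,\ \gamma_3+\kappa a_3,\ a_3\gamma_2),\qquad \psi_2=(0,1,0),\qquad \psi_3=(0,\gamma_1,a_1),\\
\varphi_1=(1,0,0),\qquad \varphi_3=(-\gamma_2,0,a_2).
\end{gathered}\tag{25}
$$

The Gram condition shows that $\varphi_1$ and $\varphi_3$ are unit vectors. By (R1) they are in $H^\infty$.

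Any inner divisor of one of these five vectors divides $\Delta$, because $\det\Psi=\Delta$, $\varphi_1\cdot\psi_1=a_2a_3$ and $\varphi_3\cdot\psi_3=a_1a_2$. On the other hand, each triple in (25) generates the unit ideal, since $\gamma_n$ is invertible modulo $a_n$. So all five vectors are primitive. In particular, $\Psi_\kappa$ is the Jost matrix of a finite-energy solution.

By (25) and (R4), $(\psi_2,\psi_3)$ carries $P_1$ and $(\psi_1,\psi_2)$ carries $P_3$. Proposition 3 shows that the first and third incoming profiles are $f_1$ and $f_3$. It also shows that $\varphi_1$ and $\varphi_3$ are the vectors in (17).

By (23) and (25),

$$
\varphi_3^\dagger\varphi_1=-b_2^*,\qquad \varphi_3\equiv-\gamma_2\varphi_1\pmod{a_2},\qquad \varphi_3\times\varphi_1=a_2\psi_2 .
$$

By (R4), $(\varphi_3,\varphi_1)$ carries $\operatorname{cof}P_2$. So the incoming pump is $f_2$.

**Step 5: dependence on $\kappa$.** We have

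$$
Z_{\kappa'}Z_\kappa^{-1}=I+\frac{\kappa'-\kappa}{a_2}\,e_2e_1^T .
$$

By (21) and Step 1, $\Psi_\kappa=\Psi_{\kappa'}$ if and only if this matrix has entries in $\mathcal R$. ∎

The fields can be recovered without integrating (1). By (14) and Step 1, $\Psi(y)$ is the unique solution of (21) with $Y$ and $Z_\kappa$ replaced by $e^{iky}Ye^{-iky}$ and $e^{iky}Z_\kappa e^{-iky}$. The limit $pz_\perp\to v$ obtained from (11) gives

$$
\chi_n(x,t)=g_n\lim_{p\to\infty}p\,\Psi_{n+1,n+2}(y,ip)\qquad\text{almost everywhere}. \tag{26}
$$

We now count the solutions and compare them with those of [1]. Let $\theta$ be the inner factor of $a_2$, normalized by $\theta(i\infty)=1$.

**Corollary.**

*(i) The solution with in-state $\chi^{(-)}$ is unique if and only if $a_2$ is outer.*

*(ii) Suppose that $\theta$ is a finite or infinite Blaschke product, with zeros $\lambda_j$ of multiplicities $m_j$. Then the solutions are labelled by the numbers $\kappa(\lambda_j),\dots,\kappa^{(m_j-1)}(\lambda_j)$, and these numbers are arbitrary.*

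*(iii) There is a profile $f_2^\circ$ whose data are $a_2/\theta$ and $b_2$. Let $\Psi^\circ$ be the Jost matrix of the unique solution with incoming profiles $(f_1,f_2^\circ,f_3)$. Then $\Psi_\kappa=\mathcal D\Psi^\circ$, where $\mathcal D$ is inner and $\det\mathcal D=\theta$. If $\theta$ is a Blaschke product of finite degree $N$, then $\chi_\kappa$ is obtained from that solution by $N$ DDTs.*

*Proof.* (i) By (R1), $a_2$ is invertible in $\mathcal R$ exactly when it is outer.

(ii) The listed numbers all vanish exactly when $a_2$ divides $\kappa$. To realize prescribed values, choose $r_j\in H^\infty$ with the prescribed derivatives at $\lambda_j$. Let $\theta_j$ be $\theta$ with its zero at $\lambda_j$ removed. For small enough $\epsilon_j>0$, the series

$$
g=\sum_j\epsilon_j\theta_jr_j,\qquad h=\sum_j\epsilon_j\theta_j
$$

converge in $H^\infty$, and $h$ is coprime to $\theta$. By (R2), $h+c\theta$ is coprime to $\Delta$ for some constant $c$. Then $\kappa=g/(h+c\theta)$ has the prescribed derivatives.

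(iii) Let $P^\circ$ be the outer factor in the matrix inner–outer factorization of $P_2$ [18]. The argument (22) normalizes it so that $P^\circ\in I+H^2$. Its columns are primitive, since its determinant $a_2/\theta$ is outer. Hence $P^\circ=P[f_2^\circ]$ for some $f_2^\circ\in L^2$.

The matrices $\Psi^\circ$ and $\Psi_\kappa$ have the same Gram matrix. Form the vectors (24) for both; they lie in $\mathcal R^3$. Then

$$
\mathcal D=\Psi_\kappa(\Psi^\circ)^{-1}=(\xi_1,\psi_2,\xi_3)(\xi_1^\circ,\psi_2^\circ,\xi_3^\circ)^{-1}.
$$

The determinant of $(\xi_1^\circ,\psi_2^\circ,\xi_3^\circ)$ is the outer function $a_2/\theta$. So $\mathcal D$ has entries in $\mathcal R$, and it is inner by (R1).

If $\theta$ has degree $N$, remove kernel vectors of $\mathcal D$ one at a time. This writes $\mathcal D$ as a product of $N$ factors

$$
D=I+\frac{\lambda^*-\lambda}{k-\lambda^*}\,\Pi ,
$$

where $\Pi$ is an orthogonal projector of rank one. This is the DDT matrix of [1] with pole $\lambda^*$.

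In that transformation, $\Pi(y)$ projects onto the solution of (4) at $k=\lambda$ that starts in the range of $\Pi$. The potential $\beta$ changes by the off-diagonal part of $-2(\operatorname{Im}\lambda)\Pi(y)$, and $D(y)$ maps solutions of (4) to solutions of the new system. The columns of $D(y)\Psi(y)$ are admissible. At $y=0$ they are primitive at every stage, since an inner divisor would persist in $\Psi_\kappa$. By the last assertion of Proposition 2, the dressed solution has finite energy and Jost matrix $D\Psi$. ∎

Take $f_1=f_3=0$. Then $\Psi^\circ$ belongs to the one-wave solution $(0,f_2^\circ,0)$, which is the seed used in [1]. So every solution that starts from a lone pump with inner factor of degree $N$ is an $N$-fold dressing of that seed. For $N=1$, the family $j=2$ of [1], with its pole in the lower half-plane, therefore contains all such solutions.

We turn to the out-state. Put

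$$
G_\kappa=a_1\gamma_3+\kappa a_1a_3-a_3\gamma_1\gamma_2 .
$$

**Theorem 2.**

*(i) The coefficients of the out-state of $\chi_\kappa$ are determined by $a_2^+(i\infty)=1$ and*

$$
\begin{gathered}
|a_2^+|^2=1-|b_1b_3+a_1a_3^*b_2^*|^2,\qquad \text{inner factor of }a_2^+=\gcd(a_2a_3,\,G_\kappa),\\
a_1^+=\frac{a_1a_2}{a_2^+},\qquad a_3^+=\frac{a_2a_3}{a_2^+}.
\end{gathered}\tag{27}
$$

*The outgoing profiles are those given by Proposition 3(ii) for the pairs $(\varphi_2,\varphi_3)$, $(\psi_3,\psi_1)$ and $(\varphi_1,\varphi_2)$, where $\varphi_2=\psi_3\times\psi_1/a_2^+$.*

*(ii) Let $\vartheta$ be the greatest common inner divisor of $a_1,a_2,a_3,a_1^+,a_2^+,a_3^+$. Then $\chi_{\kappa+\delta}$ and $\chi_\kappa$ have the same out-state if and only if $\delta\in(a_2/\vartheta)\mathcal R$. Hence the solutions with the same in- and out-state as $\chi_\kappa$ form an affine space over $\mathcal R/\vartheta\mathcal R$. They reduce to $\chi_\kappa$ alone exactly when $\vartheta$ is constant.*

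*Proof.* (i) The modulus follows from the Gram matrix of $(\psi_3,\psi_1)$, and the last two formulas follow from (18). By (25),

$$
a_2^+\varphi_2=\psi_3\times\psi_1=(-G_\kappa,\ \Delta,\ -\gamma_1a_2a_3) \tag{28}
$$

in the dual basis. Since $\varphi_2$ is primitive, (R2) shows that these coordinates generate the ideal $a_2^+\mathcal R$. They generate the same ideal as $G_\kappa$ and $a_2a_3$, because $\gamma_1$ is invertible modulo $a_1$. Finally, $a_2^+$ divides $\Delta$ by (18), so this ideal determines its inner factor.

(ii) Suppose first that the two solutions have the same $a_2^+$. Then they have the same $a_1^+$ and $a_3^+$, and the three outgoing pairs have the same Gram matrices. By (R4), the out-states agree exactly when the three congruences

$$
\psi_1\equiv\gamma\psi_3\pmod{a_2^+},\qquad \varphi_2\equiv\gamma'\varphi_3\pmod{a_1^+},\qquad \varphi_2\equiv\gamma''\varphi_1\pmod{a_3^+}
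$$

hold with the same multipliers for both solutions.

Write each solution in its own basis, using (25) and (28). The coordinates of $\psi_3$, $\varphi_1$ and $\varphi_3$ do not change. Those of $\psi_1$ change by $(0,\delta a_3,0)$, and those of $\varphi_2$ by $(-\delta a_1a_3/a_2^+,0,0)$. By (18), the three congruences are preserved exactly when

$$
a_2\mid\delta a_3^+,\qquad a_2\mid\delta a_3,\qquad a_2\mid\delta a_1 . \tag{29}
$$

The last condition gives $G_{\kappa+\delta}\equiv G_\kappa\pmod{a_2a_3}$, so it already forces the two functions $a_2^+$ to agree. Thus (29) is necessary and sufficient.

It remains to show that (29) implies the same divisibility for $a_2^+$ and $a_1^+$. By (i), $a_2^+$ lies in the ideal generated by $a_1$ and $a_3$, so $a_2\mid\delta a_2^+$.

Modulo $a_2^+$ we have $G_\kappa\equiv0$ and, by the first condition in (29), $\delta a_3\equiv0$. Hence $\delta a_1\gamma_3\equiv0$ and $\delta a_1a_3\equiv0$. Since $\gamma_3$ and $a_3$ generate the unit ideal, $a_2^+\mid\delta a_1$. By (18), this means $a_2\mid\delta a_1^+$.

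By (R2), the six coefficients generate $\vartheta\mathcal R$. So (29) is equivalent to $a_2\mid\delta\vartheta$. ∎

We close the section with three examples.

*A weak pump.* For real $k$, the vector $(z_0,e^{iks}z_\perp)$ in (8) moves on the unit sphere with speed $|v|$. If $\int|\chi_2^{(-)}|\,dx\le\pi/2$, it follows that $\operatorname{Re}a_2\ge0$, so $a_2$ is outer. The solution is then unique, however large the other two incoming waves are.

*The exponential pulse of [1].* Let $\chi_2^{(-)}=Ae^{-q|x|}$ with $A,q>0$. Then $a_2$ is analytic across $\mathbb R$ and tends to $1$ at infinity, so $\theta$ is a finite Blaschke product. By the Klaus–Shaw theorem for single-lobe potentials [19], its degree $N$ is the number of integers $m\ge1$ with $(2m-1)\pi/2<2A/q$. For any $\chi_1^{(-)},\chi_3^{(-)}\in L^2$, the solutions are therefore labelled by $\mathbb C^N$.

*Three equal solitons.* Let each incoming wave be a single soliton with the same eigenvalue $\lambda$. Then $b_n=0$, $a_n=a:=(k-\lambda)/(k-\lambda^*)$, and the $\gamma_n$ may be taken to be nonzero constants. We have

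$$
G_\kappa=a(\gamma_3-\gamma_1\gamma_2+\kappa a).
$$

If $\gamma_3\ne\gamma_1\gamma_2$, then $a_n^+=a$ for every $n$, and $\vartheta=a$. The solutions $\chi_\kappa$, $\kappa\in\mathbb C$, are all different, yet they share both their in-state and their out-state.

## 4. Conclusion and remarks

The solutions of [1] depend on one arbitrary profile. Theorem 1 allows three, and it accounts for every finite-energy solution of (1). The in-state determines the solution only up to the class of $\kappa$ modulo $a_2$. For a single pump soliton, this is the classical freedom in the time and phase of its decay [2,4,11]. The theorem shows that no other freedom exists: in particular, real zeros of $a_2$ contribute none.

The formula for $|a_2^+|$ in (27) is the classical relation obtained from separated packets [2,3]. The gcd formula extends the classical soliton exchange rules to arbitrary inner factors and shows how they depend on $\kappa$. For instance, if $a_1a_3$ is coprime to $a_2$, it is invertible modulo $a_2$. Exactly one of the solutions then has $\theta$ dividing $a_2^+$, that is, a pump which keeps all its solitons.

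The parameters in Theorem 2(ii) cannot be detected from the asymptotic waves at all. They resemble the size of the internal cell in resonant web solutions of the KP equation [20].

For general data, (21) is a linear factorization problem rather than a closed formula. The proof uses the unitarity of (4) throughout, so it does not cover the explosive and backscattering sign patterns. It also does not cover the nonvanishing backgrounds mentioned in [1].
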